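\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}}

\title{\bf Reconfiguration in Fair Division When the Goods Change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much of a fair allocation of indivisible goods must be redone when a good arrives, departs, or changes in value.
We consider $n$ agents with additive utilities and require \emph{envy-freeness up to one good (EF1)} after every change.
We show that every instance contains a set of $n^{O(1)}$ goods with which any sufficiently even division of the other goods can be completed to an EF1 allocation.
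This yields an EF1 rule under which changing one of $m$ goods affects the owners of only $n^{O(1)}\log m$ goods, a guarantee that can be attained in expected polynomial time.
If the allocation may depend on the past, the dependence on $m$ disappears: for every fixed~$n$, EF1 can be maintained under arbitrary changes with a constant number of reassignments per change on average, which is optimal.
For the latter result, we give a fully dynamic vector rounding algorithm with constant discrepancy and constant amortized recourse in every fixed dimension.
In contrast, linearly many reassignments per change can be necessary if the starting EF1 allocation is arbitrary or the utilities are submodular.
\end{abstract}

\section{Introduction}

Fair division asks how resources should be shared among agents who value them differently.
For indivisible goods, the standard benchmark is \emph{envy-freeness up to one good (EF1)}: an agent may prefer another agent's bundle to her own, but not once a suitable good is taken out of that bundle \citep{Lipton04,Budish11}.
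An EF1 allocation is easy to compute, for instance by the \emph{round-robin algorithm}, in which the agents repeatedly take turns choosing a favorite remaining good.

An allocation that is in use may have to be revised, and goods that have been handed out are costly to move.
This motivates \emph{reconfiguration}, introduced to fair division by \citet{Igarashi24}, where one seeks to pass from one fair allocation to another in small steps without losing fairness.
\citet{Frank26} showed that the prospects depend on how the two allocations were chosen.
Arbitrary EF1 allocations with the same bundle sizes need not be connected by exchanges even if envy up to any fixed number of goods is tolerated, whereas envy up to two goods suffices for outcomes of round-robin.

In this line of work, the instance is fixed and the target allocation is given.
Often, however, an allocation is revised because the instance has changed: a good is acquired, is lost, or turns out to have a different value.
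The target is then ours to choose, and we would like it to be close to the current allocation.
Round-robin is of no help here.
If the agents have identical utilities and the goods have distinct values, the arrival of a new best good changes the owner of every good.
For the special case in which goods only arrive, \citet{He19} showed that $T$ arrivals can force $\Omega(T)$ reassignments, and that $O(T^{3/2})$ reassignments suffice for any fixed number of agents.
We are not aware of any nontrivial upper bound for general additive utilities when goods can also depart or change in value.

Is there an EF1 rule whose outcome changes only slightly whenever a single good changes?
And can EF1 be maintained indefinitely at a cost per change that does not grow with the number of goods?
We answer both questions in the affirmative.

\subsection{Overview of Results}

Discrepancy theory provides stable divisions in which envy is bounded by the value of several goods.
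The difficulty lies in obtaining EF1 exactly, since EF1 may leave no room for error.
For example, if all goods are worth nearly the same and cannot be divided equally in number, then whether an allocation is EF1 depends on arbitrarily small differences in value.

In Section~\ref{sec:rule}, we overcome this difficulty with a structural result.
Every instance with $n$ agents has an \emph{absorber}: a set of $n^{O(1)}$ goods with which \emph{every} sufficiently even division of the remaining goods can be extended to an EF1 allocation (Theorem~\ref{thm:absorber}).
Its size depends neither on the number of goods nor on the utilities.
From this we obtain an EF1 rule under which adding, removing, or revaluing one of $m$ goods changes the owners of at most $n^{O(1)}\log m$ goods (Theorem~\ref{thm:rule}).
The rule looks only at the current instance, and the bound holds for every single change.
We also show that the allocation must be chosen with care: an arbitrary EF1 allocation can be at distance $\Omega(m)$ from every other one, and can require $\Omega(m)$ reassignments after one departure.

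In Section~\ref{sec:constant}, we allow the allocation to depend on the past and remove the dependence on~$m$.
For every $n$, there is a constant $f(n)$ such that EF1 can be maintained over any $T$ arrivals, departures, and revaluations with at most $f(n)\cdot T$ reassignments in total (Theorem~\ref{thm:constant}).
This matches the lower bound of \citet{He19}, which already holds for arrivals alone.
The main ingredient is an algorithm that rounds a changing set of vectors with constant error and constant amortized recourse in any fixed dimension (Theorem~\ref{thm:rounding}).

Finally, in Section~\ref{sec:submodular}, we show that these guarantees do not extend to submodular utilities, where $\Omega(T^2)$ reassignments can be necessary even for two agents.

Our bounds are aimed at the dependence on $m$ and $T$: the exponent of $n$ in Theorem~\ref{thm:rule} is large, and $f(n)$ grows very quickly.
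Moreover, we regard the reassignments that follow one change as a single step.
If they are carried out one at a time, we do not claim that the allocations in between are EF1.

\subsection{Further Related Work}

\citet{Yang23} bounded the number of reassignments under arrivals in terms of the number of distinct values of the goods.
Other ways of relaxing irrevocability in online fair division include upgrades \citep{Huang26} and reordering buffers \citep{Amanatidis26}.
\citet{Chandramouleeswaran25} studied how to restore EF1 by transfers after an instance changes, and \citet{Manurangsi26} treated reconfiguration together with temporal fair division.
\citet{Lin26} and \citet{Dupre26} computed EF1 allocations using a number of queries polylogarithmic in~$m$; such bounds do not limit how many goods change hands.

Discrepancy methods were applied to approximate envy-freeness by \citet{Manurangsi22}.
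Closest to our techniques is the work of \citet{Gupta22}, who maintained a signing of vectors in $[-1,1]^d$ under insertions and deletions with discrepancy $O(\sqrt d)$ and amortized recourse $O(d\log T)$.
We use their tree construction in Theorem~\ref{thm:rule}, while Theorem~\ref{thm:rounding} removes the logarithmic factor when $d$ is fixed.
The idea of an absorber comes from extremal combinatorics \citep{Rodl06}.
Our construction draws on the potentials used in fair division with subsidy \citep{Halpern19} and on the isolation argument of \citet{Mulmuley87}.
Creating slack between agents whose utilities differ is also a theme in the work of \citet{Benade24}.

\section{Preliminaries}
\label{sec:prelims}

An \emph{instance} consists of a set $N=\{1,\dots,n\}$ of $n\ge2$ agents, a finite set $M$ of goods labeled by distinct positive integers, and utilities $u_i(g)\ge0$ for $i\in N$ and $g\in M$.
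Except in Section~\ref{sec:submodular}, utilities are additive, that is, $u_i(S)=\sum_{g\in S}u_i(g)$ for $S\subseteq M$.
We write $\bu(S)=(u_1(S),\dots,u_n(S))$.
An \emph{allocation} of $R\subseteq M$ is a partition $\cA=(A_1,\dots,A_n)$ of $R$ into possibly empty bundles; if $R$ is not specified, then $R=M$.
The \emph{envy} of $i$ toward $j$ is $u_i(A_j)-u_i(A_i)$, and the \emph{envy graph} has an edge from $i$ to $j$ when this quantity is positive.
An allocation is \emph{EF1} if for every such edge, there is a good $g\in A_j$ with $u_i(A_i)\ge u_i(A_j\setminus\{g\})$.

An \emph{update} adds a good, removes a good, or replaces the vector $\bu(g)$ of one good.
An algorithm \emph{maintains EF1} if, starting from $M=\emptyset$, it outputs an EF1 allocation after each update.
It has no knowledge of later updates, which may depend on its earlier outputs.
The \emph{recourse} of an update is the number of goods that are present before and after it and change owners.
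A \emph{rule} maps each instance to an allocation.
Statements on running time assume rational utilities, and a maximum over the empty set is~$0$.

Let $M^*$ be the set of goods that are among the $n$ most valuable for some agent, with ties broken by label, so $|M^*|\le n^2$.
Let $\tau_i$ be agent $i$'s utility for her $n$th most valuable good.
If $|M|<n$, we set $M^*=M$ and $\tau_i=0$.
In either case, $u_i(g)\le\tau_i$ for all $g\notin M^*$.
Both of our constructions end with the following lemma; running round-robin along an acyclic envy graph is an idea of \citet{Biswas18}.

\begin{lemma}
\label{lem:completion}
Let $\cA$ be an allocation of a subset of $M\setminus M^*$ whose envy graph is acyclic and in which the envy of each agent $i$ toward any agent is at most $\tau_i$.
Then $\cA$ can be extended in polynomial time to an EF1 allocation of $M$.
\end{lemma}

\begin{proof}
The case $|M|<n$ is trivial.
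Otherwise, order the agents so that each precedes all agents whom she envies, and run round-robin on the remaining goods in this order.
Let $X_i$ be the set of goods picked by~$i$.
Fix $i\ne j$, and let $g$ be the first pick of~$j$.
If $j$ precedes $i$, then $i$ does not envy $j$ in $\cA$, and $u_i(X_i)\ge u_i(X_j\setminus\{g\})$ because $i$'s $r$th pick precedes $j$'s $(r+1)$st pick for every~$r$.
If $i$ precedes $j$, then $i$'s $r$th pick precedes $j$'s $r$th pick, and $i$'s first pick is worth at least $\tau_i$ to her.
Hence $u_i(X_i)\ge\tau_i+u_i(X_j\setminus\{g\})$.
In both cases, $u_i(A_i\cup X_i)\ge u_i((A_j\cup X_j)\setminus\{g\})$.
\end{proof}

We also use three standard facts.
The first is the rounding argument of \citet{Barany81}.

\begin{lemma}
\label{lem:vertex}
Suppose that each of finitely many items has a finite set of options in $\RR^d$ and a probability distribution over them.
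In polynomial time, the distributions can be changed so that the sum of their expectations is preserved and at most $d$ items are \emph{split}, that is, put positive probability on more than one option.
\end{lemma}

\begin{proof}
With $k$ items, the feasible probabilities form a nonempty polytope defined by nonnegativity and $k+d$ equations.
A vertex of this polytope has at most $k+d$ positive coordinates.
\end{proof}

A \emph{spanner} of a finite family of vectors in $\RR^d$ is a subfamily of at most $d$ vectors such that every member of the family is a linear combination of them with coefficients in $[-1,1]$.

\begin{lemma}[\citealp{Awerbuch08}]
\label{lem:spanner}
Every finite family of vectors in $\RR^d$ has a spanner, which can be found in polynomial time for fixed $d$.
\end{lemma}

\begin{proof}
Among the bases of the span that consist of members of the family, take one of maximum volume and apply Cramer's rule.
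\end{proof}

\begin{lemma}[\citealp{Erdos45}]
\label{lem:LO}
Let $\theta>0$ and $K\ge1$, and consider finitely many real numbers of which at least $K$ have absolute value at least~$\theta$.
The sum of a uniformly random subfamily lies in any given half-open interval of length $\theta$ with probability at most $1/\sqrt K$.
\end{lemma}

\section{A Stable Rule}
\label{sec:rule}

In this section, we construct an EF1 rule that responds to each update with few reassignments.
We first observe that one cannot simply start from any EF1 allocation and repair it as needed.

\begin{proposition}
\label{prop:isolated}
For every $m\ge4$, there is an instance with two agents and $m$ goods that has an EF1 allocation~$\cA$ with the following properties.
Every other EF1 allocation differs from $\cA$ in at least $m/4-1$ goods, and so does every EF1 allocation after the departure of a certain good.
\end{proposition}

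\begin{proof}
Let $k=m-2$.
There are two big goods, each worth $k$ to both agents, and $k$ small goods, each worth $2$ to agent~$1$ and $1$ to agent~$2$.
The allocation $\cA$ that gives the big goods to agent~$1$ and the small goods to agent~$2$ is EF1.

Suppose that $k'\in\{k-1,k\}$ small goods are present, and consider an EF1 allocation in which agent~$1$ holds $s$ of them.
If she also holds both big goods, EF1 for agent~$2$ requires $k'-s\ge k+s$, so $k'=k$ and the allocation is~$\cA$.
Otherwise, EF1 for agent~$1$ requires $k+2s\ge2(k'-s)$, so $s\ge(k-2)/4=m/4-1$.
\end{proof}

We will instead keep most of the goods divided almost equally in the eyes of all agents.
Call an allocation $(F_1,\dots,F_n)$ of $R$ \emph{even} if for every $j\in N$ and every linear function $\varphi:\RR^n\to\RR$,
\[
\Bigl|\varphi\Bigl(\bu(F_j)-\frac1n\,\bu(R)\Bigr)\Bigr|\le n^2\max_{g\in R}|\varphi(\bu(g))|.
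\]
An even allocation need not be EF1.
The next theorem shows that a small set of goods, chosen in advance, can correct whatever error it makes.

\begin{theorem}
\label{thm:absorber}
For any instance, one can compute in polynomial time a set $Z$ of $O(n^{19}\log n)$ goods such that every even allocation of $M\setminus Z$ can be extended to an EF1 allocation of $M$.
The extension can be found in expected polynomial time.
\end{theorem}

The idea is to assign a \emph{level} to each agent so that the envy of $i$ toward $j$ is at most the difference between their levels.
This makes the envy graph acyclic, and leaves only the one-dimensional task of bringing the levels close together.
Errors on which two agents agree can be included in the levels.
Errors on which they disagree are covered by a margin, which we create from the goods on which they disagree the most.

\begin{proof}
We use the parameters
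\[
G=16n^3,\quad \Lambda=2n^2+G+1,\quad K=16n^8\Lambda^2,\quad s=n^2K,\quad H=4ns,\quad L=n(s+H+G).
\]
Note that $L=O(n^{18})$.
Steps 1--3 choose $Z$, and Steps 4--6 construct the extension.

\step{Step 1: Removing outliers.}
Start with $R=M\setminus M^*$, and let $\mu_i=\max_{g\in R}u_i(g)\le\tau_i$.
Call agent~$i$ \emph{heavy} if $\mu_i>\tau_i/L$, \emph{null} if $\mu_i=0$, and \emph{light} otherwise.
A good $g\in R$ is \emph{large} for a heavy agent $i$ if $u_i(g)\ge\mu_i/2$, and for a light agent $i$ if $u_i(g)>0$.
As long as some non-null agent has fewer than $L$ large goods, remove these goods from $R$ and update the definitions.

Such a removal at least halves $\mu_i$ if $i$ is heavy, and makes $i$ null if $i$ is light.
Hence at most $nL(\lceil\log_2L\rceil+1)$ goods are removed in total.
Let $R_1$ be the final set.
From now on, $\mu_i$ and the terms above refer to $R_1$.
Let $N'$ be the set of non-null agents, each of whom has at least $L$ large goods.

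\step{Step 2: Reserving goods on which agents disagree.}
For each $k\in\{1,\dots,|N'|\}$ and each pair of distinct agents $i,j\in N'$, repeat the following $K$ times: take a spanner of the vectors $(u_i(g),u_j(g))\in\RR^2$ of the goods still remaining from $R_1$, remove its goods, and put them in a set $Y_k$.
The sets $Y_k$ are disjoint and have size at most $s$.
Let $R_2$ be the set of remaining goods.

\step{Step 3: Reserving goods for leveling.}
For each $i\in N'$, choose sets $D_i,E_i\subseteq R_2$ of $H$ and $G$ goods, respectively, that are large for~$i$, in such a way that all of these sets are disjoint.
This is possible because $L=ns+n(H+G)$.
Let $D=\bigcup_iD_i$, let $R_3$ be obtained from $R_2$ by removing all $D_i$ and $E_i$, and let $Z=M\setminus R_3$.
Then $|Z|=O(nL\log L)=O(n^{19}\log n)$.

Multiplying an agent's utilities by a positive constant affects neither EF1, evenness, nor the preceding choices.
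We may therefore assume that $u_i(D)=H$ for every $i\in N'$.
For a heavy agent~$i$, we have $H\mu_i/2\le u_i(D)\le nH\mu_i$.
Consequently,
\begin{equation}
\label{eq:scale}
\text{a heavy agent values each good of $R_1$ at most $2$, and each of her large goods at least $\tfrac1{2n}$.}
\end{equation}
For $i,j\in N'$, let
\[
\theta_{ij}=\max_{g\in R_2}|u_i(g)-u_j(g)|.
\]
Each spanner chosen for the pair $\{i,j\}$ contains a good $g$ with $|u_i(g)-u_j(g)|\ge\theta_{ij}/2$ whenever $\theta_{ij}>0$.
In that case, every $Y_k$ contains at least $K$ such goods.

\step{Step 4: Creating a margin.}
We claim that there are disjoint bundles $S_i\subseteq\bigcup_kY_k$ of size at most $s$ and numbers $\pi_i$, for $i\in N'$, such that
\begin{equation}
\label{eq:margin}
u_i(S_j)-u_i(S_i)+\Lambda\theta_{ij}\le\pi_j-\pi_i\qquad\text{for all }i,j\in N'.
\end{equation}
Choose subsets $X_k\subseteq Y_k$ independently and uniformly at random.
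Match them to the agents in $N'$ so as to maximize the total utility, and let $S_i$ be the bundle matched to~$i$.

Let $W(i,k)$ be the maximum total utility of a matching that gives $X_k$ to~$i$.
For $i,j\in N'$ with $\theta_{ij}>0$, call $(k,\{i,j\})$ a \emph{near-tie} if $|W(i,k)-W(j,k)|<n\Lambda\theta_{ij}$.
The difference $W(i,k)-W(j,k)$ equals $u_i(X_k)-u_j(X_k)$ plus a term that depends only on the other bundles.
Given those bundles, a near-tie thus requires $u_i(X_k)-u_j(X_k)$ to lie in one of $4n\Lambda$ fixed half-open intervals of length $\theta_{ij}/2$.
By Lemma~\ref{lem:LO}, this has probability at most $4n\Lambda/\sqrt K=1/n^3$.
There are at most $n^3/2$ choices of $(k,\{i,j\})$, so with probability at least $1/2$ there is no near-tie.

Assume that there is none.
View the left-hand side of \eqref{eq:margin} as the weight of an edge from $i$ to $j$, and suppose that some simple cycle has positive weight.
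Let $(i,j)$ be an edge of this cycle with the largest $\theta_{ij}$.
Giving each agent on the cycle the bundle of her successor lowers the total utility by an amount that is nonnegative and less than $n\Lambda\theta_{ij}$; in particular, $\theta_{ij}>0$.
If $S_j=X_k$, then $(k,\{i,j\})$ is a near-tie, a contradiction.
Hence no cycle has positive weight, and \eqref{eq:margin} holds when $\pi_j$ is the maximum weight of a path ending at $j$.
We can test for positive cycles and resample if necessary, so this step takes expected polynomial time.

If there are heavy agents, shift all $\pi_j$ by a constant so that their maximum over the heavy agents is~$0$.
Applying \eqref{eq:scale} and \eqref{eq:margin} with a heavy agent $i$ for whom $\pi_i=0$, we get $\pi_j\ge-u_i(S_i)\ge-2s$.
Thus $\pi_j\in[-2s,0]$ for every heavy~$j$.
For null agents $j$, let $S_j=\emptyset$.

\step{Step 5: Leveling.}
Let $(F_1,\dots,F_n)$ be an even allocation of $R_3$.
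Let $\beta_j=2s-\pi_j\in[2s,4s]$ if $j$ is heavy, and $\beta_j=0$ otherwise.
Since $\sum_j\beta_j\le H$, we can fractionally give each heavy agent $j$ a share $\beta_j/H$ of every good in $D$, leaving the rest unassigned.
Apply Lemma~\ref{lem:vertex} so as to preserve the utility vector of each heavy agent's share; the dimension is at most $n^2$.
Discard the split goods, and let $Q_j$ be the set of goods that $j$ receives in full, with $Q_j=\emptyset$ if $j$ is not heavy.
For $j\in N$, define
\[
e_j=\bu(F_j\cup Q_j)-\frac1n\,\bu(R_3)-\frac{\beta_j}{H}\,\bu(D)\in\RR^n .
\]
By evenness and the bound on the number of split goods, $|\varphi(e_j)|\le2n^2\max_{g\in R_2}|\varphi(\bu(g))|$ for every linear~$\varphi$.
In particular, $|e_j(i)|\le4n^2$ whenever $i$ is heavy.

Next, for each heavy agent $j$, add goods from $E_j$ to $Q_j$ one at a time, updating $e_j$ accordingly, until $e_j(j)\ge4n^2$.
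By \eqref{eq:scale}, at most $8n^2\cdot2n=G$ goods are needed.
At the end, for every heavy $j$,
\begin{equation}
\label{eq:level}
4n^2\le e_j(j)\le4n^2+u_j(g)\qquad\text{for some }g\in E_j.
\end{equation}
Taking $\varphi$ to be the difference of two coordinates, and accounting for the added goods, we also have
\begin{equation}
\label{eq:agree}
|e_j(i)-e_j(j)|\le(2n^2+G)\theta_{ij}=(\Lambda-1)\theta_{ij}\qquad\text{for all }i,j\in N'.
\end{equation}

\step{Step 6: Bounding the envy.}
Let $A_j=F_j\cup S_j\cup Q_j$.
These bundles lie in $R_1\subseteq M\setminus M^*$, so it suffices to verify the two conditions of Lemma~\ref{lem:completion}.
Null agents have no envy.
For $i\in N'$ and $j\in N$, the normalization $u_i(D)=H$ gives
\begin{equation}
\label{eq:envy}
u_i(A_j)-u_i(A_i)=u_i(S_j)-u_i(S_i)+\beta_j-\beta_i+e_j(i)-e_i(i).
\end{equation}
Define the level of $j\in N'$ as $\ell_j=\pi_j+\beta_j+e_j(j)$.
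By \eqref{eq:margin}, \eqref{eq:agree}, and \eqref{eq:envy},
\begin{equation}
\label{eq:potential}
u_i(A_j)-u_i(A_i)\le\ell_j-\ell_i-\theta_{ij}\qquad\text{for all }i,j\in N'.
\end{equation}
Hence every edge of the envy graph leads to a null agent or to an agent of higher level, and the graph is acyclic.
It remains to bound the envy of $i\in N'$ toward $j$ by $\tau_i$.
\begin{itemize}
\item If $i$ and $j$ are both heavy, then $\pi_i+\beta_i=\pi_j+\beta_j$.
By \eqref{eq:level} and \eqref{eq:potential}, the envy is at most $u_j(g)-\theta_{ij}\le u_i(g)\le\tau_i$ for some $g\in E_j\subseteq R_2$.
\item If $i$ is heavy and $j$ is not, then $u_i(S_j)\le2s\le\beta_i$, $\beta_j=0$, and $e_j(i)\le4n^2\le e_i(i)$.
By \eqref{eq:envy}, the envy is at most $0$.
\item If $i$ is light, then $u_i(F_j)-u_i(F_i)\le2n^2\mu_i$ and $|S_j\cup Q_j|\le s+nH+G$.
The envy is therefore at most $(2n^2+s+nH+G)\mu_i\le L\mu_i\le\tau_i$.
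\end{itemize}
Lemma~\ref{lem:completion} now extends $(A_1,\dots,A_n)$ to an EF1 allocation.
\end{proof}

Since the absorber is small, we can afford to choose and allocate it from scratch after every update.
For the other goods, we only need an even allocation that is stable, and this is provided by the tree construction of \citet{Gupta22}.

\begin{theorem}
\label{thm:rule}
There is an EF1 rule with the following property.
If two instances with labels in $\{1,\dots,m\}$, where $m\ge2$, differ by one update, then their allocations differ in $O(n^{21}\log n\cdot\log m)$ goods.
Moreover, there is a randomized algorithm with expected polynomial running time that outputs EF1 allocations and satisfies the same bound for all outcomes of its random choices.
\end{theorem}

\begin{proof}
We first describe an even allocation of an arbitrary set $R$ of goods.
Take a complete binary tree whose leaves correspond to the labels $1,2,\dots$ in order.
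The leaf of a good in $R$ splits this good equally among the agents and passes it to its parent; the other leaves pass nothing.
An internal node that receives at most $n^2$ split goods passes them on unchanged.
Any other internal node applies a fixed deterministic implementation of Lemma~\ref{lem:vertex} to the goods it receives, preserving the utility vector of each agent's share.
Goods that are no longer split go permanently to their owners, and the at most $n^2$ others are passed on.
Those passed on by the root go to agent~$1$.
The result does not depend on the height of the tree, provided that all labels fit.

Before the final step, each agent's fractional bundle has utility vector $\bu(R)/n$.
The final step affects at most $n^2$ goods, so the allocation is even.
The same invariant holds within every subtree.
The equations solved at a node therefore have right-hand sides of polynomial bit length, and the computation takes polynomial time.

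Suppose that the content of one leaf changes.
Nodes off the path from this leaf to the root perform the same computation as before.
Apart from the good at that leaf, a good can thus be affected only if it is passed to the path by a node off the path.
Hence at most $1+n^2\lceil\log_2m\rceil$ goods are affected.

Our rule computes the set $Z$ of Theorem~\ref{thm:absorber}, allocates $M\setminus Z$ using the tree, and extends this allocation to an EF1 allocation.
If two instances differ by one update and have absorbers $Z$ and $Z'$, then the inputs to the tree differ at no more than $|Z|+|Z'|+1$ leaves.
Changing these leaves one at a time, we find that the two allocations differ in at most
\[
(|Z|+|Z'|+1)\bigl(1+n^2\lceil\log_2m\rceil\bigr)+|Z|+|Z'|
\]
goods, regardless of how the extensions are chosen.
The deterministic rule takes the first valid extension in a fixed order, and the randomized algorithm takes the one found in Theorem~\ref{thm:absorber}.
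\end{proof}

If each arriving good receives the smallest label not in use, Theorem~\ref{thm:rule} maintains EF1 with recourse $n^{O(1)}\log m$ for every update, where $m$ is the largest number of goods present at one time.
We do not know whether the factor $\log m$ is necessary for rules.

\section{Constant Recourse}
\label{sec:constant}

In this section, we show that an algorithm with memory can avoid any dependence on the number of goods.
The factor $\log m$ above is the height of the tree, so we begin with a different way of rounding a changing set of vectors.
The error in each coordinate must be bounded in terms of the vectors \emph{currently} present, since departures can reduce the scale of the instance arbitrarily.

\begin{theorem}
\label{thm:rounding}
For any integer $d\ge0$ and any $\gamma\in(0,1/2]$, there are constants $C,\rho$ and a deterministic online algorithm for the following task.
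Starting from the empty set, items are inserted and deleted one at a time, where item $t$ has a vector $v_t\in\RR^d$ and a target $p_t\in[\gamma,1-\gamma]$.
After each update, the algorithm holds a bit $x_t\in\{0,1\}$ for each present item such that
\[
\Bigl|\sum_t(x_t-p_t)\,v_t(k)\Bigr|\le C\max_t|v_t(k)|\qquad\text{for all }k\in\{1,\dots,d\}.
\]
For every $T$, it changes at most $\rho T$ bits during the first $T$ updates.
\end{theorem}

The proof eliminates one coordinate at a time.
Among items whose first coordinates are comparable, we find a direction $v^*$ in which many small groups of items can move the sum.
These groups control the error along $v^*$, and the remaining error is left to the algorithm for dimension $d-1$.

\begin{proof}
We use induction on $d$; for $d=0$, no bit ever needs to change.
Let $d\ge1$, and let $C',\rho'$ be the constants for $d-1$ and $\gamma/2$.
We run two copies $\cI$ and $\cJ$ of the algorithm for these parameters.
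An item that we place in a copy takes its bit from that copy, and we change its data there by a deletion followed by an insertion.
Let
\[
r=\lceil4d/\gamma\rceil,\qquad b=rd,\qquad h_0=\lceil64d/\gamma\rceil,\qquad K=\lceil16(\rho'+1)b/\gamma\rceil,\qquad\kappa=\gamma K/4,
\]
so that $K>r$ and $\kappa\ge4(\rho'+1)b$.
In this proof, $O(\cdot)$ hides constants that depend only on $d$ and $\gamma$.

Write $v_t=(a_t,y_t)$ with $a_t\in\RR$ and $y_t\in\RR^{d-1}$.
Replacing $(v_t,p_t,x_t)$ by $(-v_t,1-p_t,1-x_t)$ if necessary, assume that $a_t\ge0$.
Items with $a_t=0$ are placed in $\cJ$ with vector $y_t$ and target $p_t$.
The other items are divided into \emph{classes}, one for each interval $[2^k,2^{k+1})$ with $k\in\mathbb Z$, according to $a_t$.

\step{Units.}
To \emph{rebuild} a class, repeatedly remove a spanner of its remaining vectors until none are left.
This partitions the class into an ordered list of nonempty spanners.
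Let $v^*=(a^*,y^*)$ be a vector in the last one.
Every spanner represents $v^*$, as well as every vector of a later spanner, with coefficients in $[-1,1]$.
Group the list into $h$ \emph{units} of $K$ consecutive spanners each, with fewer than $K$ spanners left over.
The items in the first $r$ spanners of a unit form its \emph{reserve}.
A unit has at most $Kd$ items, of which at most $b$ are in the reserve.

Fix a unit $S$.
Adding up the $K$ representations of $v^*$ and multiplying by $\gamma/4$, we obtain numbers $\delta_t\in[-\gamma/4,\gamma/4]$ with $\sum_{t\in S}\delta_tv_t=\kappa v^*$.
We claim that for each $\sigma\in\{-1,1\}$, there are numbers $q^\sigma_t$, lying in $[\gamma/2,1-\gamma/2]$ on the reserve and in $\{0,1\}$ on the rest of $S$, such that
\begin{equation}
\label{eq:unit}
\sum_{t\in S}(q_t^\sigma-p_t)\,v_t=\sigma\kappa v^*.
\end{equation}
Start from the numbers $p_t+\sigma\delta_t\in[3\gamma/4,1-3\gamma/4]$, which satisfy \eqref{eq:unit}.
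Apply Lemma~\ref{lem:vertex} to the non-reserve items, with options $0$ and $v_t$, and round the at most $d$ split items arbitrarily.
Each of the $r$ reserve spanners represents the resulting error with coefficients in $[-d,d]$.
Spreading the correction equally over these spanners changes each reserve number by at most $d/r\le\gamma/4$, which proves the claim.

\step{Phases.}
Each class goes through phases, and is rebuilt at the start of each phase.
If $h<h_0$, the class is \emph{small}.
All of its fewer than $h_0Kd$ items are placed in $\cJ$ with vector $y_t$ and target $p_t$, and the next update to the class starts a new phase.

If $h\ge h_0$, the class is \emph{large}, and the $\lfloor h/h_0\rfloor$th subsequent update to it starts a new phase.
A unit is \emph{intact} if none of its items has been deleted during the phase.
Items of the class that lie in no intact unit, including newly inserted ones, are \emph{loose}.
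One intact unit is the \emph{balancing unit}.
Every other intact unit $S$ is \emph{signed}, meaning that it carries a sign $\sigma_S\in\{-1,1\}$, which is arbitrary at the start of the phase.
When the balancing unit ceases to be intact, a signed unit discards its sign and takes over this role.

We give each item of a large class a working target $q_t$.
Loose items have $q_t=p_t$, and items of a signed unit $S$ have $q_t=q_t^{\sigma_S}$.
The non-reserve items of signed units get the bit $x_t=q_t$.
The reserve items of signed units and the loose items are placed in $\cI$ with target $q_t$ and vector
\[
\tilde y_t=y_t-\frac{a_t}{a^*}\,y^* .
\]
Define the \emph{imbalance} of the class as
\begin{equation}
\label{eq:imbalance}
\Delta=\kappa\sum_{S\text{ signed}}\sigma_S+\sum_{t\text{ in }\cI}(x_t-q_t)\,\frac{a_t}{a^*},
\end{equation}
where both sums are restricted to this class.
We will ensure that $|\Delta|<2\kappa$ after each update.
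The items of the balancing unit are placed in $\cJ$ with vector $y_t$ and target $q_t=p_t-(\Delta/\kappa)\delta_t$, which then lies in $[\gamma/2,1-\gamma/2]$.

\step{Processing an update.}
We proceed in three steps.
\begin{enumerate}
\item Adjust or rebuild the affected class as described, and update $\cI$ accordingly.
\item While some large class has $|\Delta|\ge2\kappa$, reverse the sign of one of its units whose sign agrees with that of $\Delta$, and update the targets of this unit's reserve in $\cI$.
\item Update those items of $\cJ$ whose membership or data have changed.
\end{enumerate}
A suitable unit always exists in the second step.
Indeed, the number $h'$ of signed units is at least $h-h/h_0-1\ge h/2$.
The number of loose items is at most $Kd(1+h/h_0)\le4Kdh'/h_0\le\kappa h'/4$, and the signed units have at most $bh'\le\kappa h'/4$ reserve items.
Since $a_t/a^*<2$, the second sum in \eqref{eq:imbalance} has absolute value at most $\kappa h'$.
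Thus $\Delta\le0$ if all signs are negative, and $\Delta\ge0$ if all signs are positive.

\step{Recourse.}
Consider any moment during the first $T$ updates.
A phase that begins with $k$ items lasts for $\Omega(k)$ updates to its class, and for at least one, so all rebuilds together involve $O(T)$ items.
An update that causes no rebuild changes the roles of $O(1)$ items.
Hence the first step accounts for $O(T)$ updates to $\cI$ and creates or discards $O(T)$ signs.

Let $U$ be the number of sign reversals so far.
Call an insertion, deletion, or bit change in $\cI$ an \emph{event}.
Each reversal causes at most $2b$ updates to $\cI$, so by the induction hypothesis, the number of events is at most $2(\rho'+1)bU+O(T)$.
Consider the sum of $|\Delta|$ over all large classes, which is initially zero and never negative.
An event raises it by at most $2$, and creating or discarding a sign raises it by at most~$\kappa$.
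(In a rebuild, we remove the old items from $\cI$ and discard the old signs before changing $v^*$.)
A reversal, apart from the events it causes, lowers it by $2\kappa$.
Therefore,
\[
2\kappa U\le4(\rho'+1)bU+O(T)\le\kappa U+O(T).
\]
It follows that $U=O(T)$.
In particular, the second step terminates, and there are $O(T)$ events.

Imbalances thus change $O(T)$ times in total, and each change affects the targets of at most $Kd$ items in $\cJ$.
So $\cJ$ also receives $O(T)$ updates.
Every bit change is due to the first step, a reversal, or an operation of $\cI$ or $\cJ$, and the total number is $O(T)$.

\step{Error.}
In a large class, \eqref{eq:unit} and the targets of the balancing unit give
\[
\sum_t(q_t-p_t)v_t=\Bigl(\kappa\sum_{S\text{ signed}}\sigma_S-\Delta\Bigr)v^*=-\sum_{t\text{ in }\cI}(x_t-q_t)\,\frac{a_t}{a^*}\,v^*.
\]
We also have $v_t-(a_t/a^*)v^*=(0,\tilde y_t)$.
Set $q_t=p_t$ for the items outside large classes.
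Summing over all present items, we obtain
\[
\sum_t(x_t-p_t)v_t=\sum_{t\text{ in }\cI}(x_t-q_t)\,(0,\tilde y_t)+\sum_{t\text{ in }\cJ}(x_t-q_t)\,(a_t,y_t).
\]
Each class has at most $h_0Kd$ items in $\cJ$.
By summing a geometric series, we see that the first coordinate has absolute value at most $4h_0Kd\max_ta_t$.

For the other coordinates, note that the vector $v^*$ of a large class is represented, with coefficients in $[-1,1]$, by at most $d$ items of the balancing unit, all of which are present.
Hence $|\tilde y_t(k)|\le(1+2d)\max_{t'}|y_{t'}(k)|$.
The guarantees of $\cI$ and $\cJ$ now bound the error in this coordinate by $(2+2d)C'\max_t|y_t(k)|$, completing the induction.
\end{proof}

Theorem~\ref{thm:rounding} controls each coordinate separately, whereas Theorem~\ref{thm:absorber} needs control of all linear functions.
We therefore reach EF1 by another route.
We first combine the goods into small blocks that are divided almost equally, and then use the least equal of these blocks to break all near-ties between the agents.

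\begin{theorem}
\label{thm:constant}
For every $n\ge2$, there is a constant $f(n)$ and a deterministic algorithm that maintains EF1 for $n$ agents with total recourse at most $f(n)\cdot T$ over any sequence of $T$ updates.
\end{theorem}

\begin{proof}
We treat a revaluation as a departure followed by an arrival.
In this proof, $O(\cdot)$ hides constants that depend only on~$n$.
Let $C$ be the constant of Theorem~\ref{thm:rounding} for $d=n^2$ and $\gamma=1/n$, and let $c=\lceil2nC\rceil$.
Let $K$ be an integer that is sufficiently large in terms of $n$ and $c$, as required in Step~3, and let $\eta=1/((nK+c)n^n)$.

A \emph{block} is a tuple $B=(B_1,\dots,B_n)$ of disjoint bundles, with indices taken modulo~$n$.
Its \emph{spread} for agent $i$ is
\[
\sigma_i(B)=\max_ju_i(B_j)-\min_ju_i(B_j).
\]
\emph{Rotating} $B$ by $r$ puts $B_{j+r}$ in position $j$, and \emph{merging} blocks takes the union of their bundles in each position.
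Spreads are invariant under permuting the bundles and subadditive under merging.

\step{Step 1: Forming blocks.}
For each stage $i\in\{0,\dots,n\}$, we maintain a partition of $M$ into blocks.
Stage~$0$ has a block $(\{g\},\emptyset,\dots,\emptyset)$ for each good~$g$.
For $i\ge1$, consider a block $B$ of stage $i-1$ with $\sigma_i(B)>0$.
Its \emph{type} consists of the integer $k$ with $2^k\le\sigma_i(B)<2^{k+1}$ and the $n$ integers
\[
\Bigl\lfloor\frac{u_i(B_j)-\min_{j'}u_i(B_{j'})}{\eta2^k}\Bigr\rfloor,\qquad j=1,\dots,n.
\]
For each $k$, there are $O(1)$ types.
We keep the blocks of each type partitioned into groups of $n$ and fewer than $n$ \emph{leftovers}.
A group is dissolved when it loses a member, and a new group is formed whenever a type has $n$ leftovers.
Each group yields one block of stage~$i$, obtained by rotating its members by $0,1,\dots,n-1$, respectively, and merging them.
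Every position of the merged block receives each of the $n$ rounded values exactly once, so its spread for $i$ is at most $n\eta2^k$.
Leftovers and blocks with $\sigma_i(B)=0$ pass to stage $i$ unchanged.

A block of stage $i$ contains at most $n^i$ goods, and an update creates or destroys $O(1)$ blocks in all stages together.
Call a block of stage $n$ \emph{exceptional} if it contains a good of $M^*$ or if, for some $i$, it was built from a leftover $B$ that passed to stage $i$ with $\sigma_i(B)>\eta\tau_i$.
Call it \emph{ordinary} otherwise.

A block of stage $i-1$ that avoids $M^*$ has spread at most $n^{i-1}\tau_i$ for agent~$i$.
The spreads in $(\eta\tau_i,n^{i-1}\tau_i]$ correspond to $O(1)$ values of~$k$, so there are $O(1)$ exceptional blocks at any time.
An ordinary block is built from at most $n^{n-i}$ blocks of stage~$i$, each of which has spread at most $n^i\eta\tau_i$ for agent~$i$.
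Hence
\begin{equation}
\label{eq:tiny}
\sigma_i(B)\le n^n\eta\tau_i=\frac{\tau_i}{nK+c}\qquad\text{for every ordinary block $B$ and every $i\in N$.}
\end{equation}

For each agent, select the $K$ ordinary blocks with the largest spread for her, or all ordinary blocks if there are fewer than $K$.
Let $\cP$ be the set of selected blocks, so $|\cP|\le nK$, and call the other ordinary blocks \emph{quiet}.
Let $\theta_i$ be the largest spread of a quiet block for agent~$i$.
If $\theta_i>0$, then $\cP$ contains $K$ blocks whose spread for $i$ is at least $\theta_i$.
Since only $O(1)$ blocks of stage $n$ are not quiet at any time, an update changes the set of quiet blocks by $O(1)$ insertions and deletions.

\step{Step 2: Allocating the quiet blocks.}
We choose a rotation for each quiet block and give the bundle in position~$j$ to agent~$j$.
As in multicolor discrepancy \citep{Doerr03}, we reduce this choice to binary ones.
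For a block $B$ and $r\in\{0,\dots,n-1\}$, let $z_r\in\RR^{n^2}$ have entry $u_i(B_{j+r})$ in coordinate $(i,j)$, and let $\bar z_r$ be the average of $z_r,\dots,z_{n-1}$.

Run $n-1$ copies of the algorithm of Theorem~\ref{thm:rounding}, numbered $0,\dots,n-2$.
Copy $r$ contains the quiet blocks that have bit $0$ in all earlier copies, with vector $v=z_r-\bar z_{r+1}$ and target $p=1/(n-r)$.
A block is rotated by $r$ if its bit in copy $r$ is $1$, and by $n-1$ if all its bits are~$0$.
The updates to each copy are caused by updates and bit changes in the preceding one, so rotations change $O(T)$ times in total.

The vector $\bar z_r+(x-p)v$ equals $z_r$ for $x=1$ and $\bar z_{r+1}$ for $x=0$.
Consequently, the vector of the chosen rotation equals $\bar z_0$ plus the terms $(x-p)v$ from all copies that contain the block.
The $(i,j)$ entry of $\bar z_0$ does not depend on $j$, and that of $v$ has absolute value at most $\theta_i$.
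Therefore, the resulting bundles $F_1,\dots,F_n$ satisfy
\begin{equation}
\label{eq:quiet}
|u_i(F_j)-u_i(F_{j'})|\le2(n-1)C\theta_i\le c\theta_i\qquad\text{for all }i,j,j'\in N.
\end{equation}

\step{Step 3: Allocating the selected blocks.}
We claim that the bundles within each block of $\cP$ can be permuted so that merging these blocks gives bundles $S_1,\dots,S_n$ with
\begin{equation}
\label{eq:separated}
|u_i(S_j)-u_i(S_{j'})|\ge c\theta_i\qquad\text{for all $i\in N$ and all }j\ne j'.
\end{equation}
Choose the permutations independently and uniformly at random, and fix $i$, $j$, $j'$ with $\theta_i>0$ and $j\ne j'$.
A block whose spread for $i$ is at least $\theta_i$ puts two bundles differing in value by at least $\theta_i$ in positions $j$ and $j'$ with probability at least $2/n^2$.
By Chebyshev's inequality, at least $K/n^2$ blocks do so, except with probability at most $2n^2/K$.
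Condition on the unordered pair of bundles that each block puts in these positions.
Then $u_i(S_j)-u_i(S_{j'})$ is a sum of the corresponding differences with independent uniform signs.
If at least $K/n^2$ of the differences have absolute value at least $\theta_i$, Lemma~\ref{lem:LO} (applied to the doubled differences) shows that the sum lies in $(-c\theta_i,c\theta_i)$ with probability at most $cn/\sqrt K$.
Choosing $K$ so that $n^3(2n^2/K+cn/\sqrt K)<1$ proves the claim.

Take the first permutations in a fixed order that satisfy \eqref{eq:separated}.
Let agents $1,\dots,n$ in turn pick a favorite remaining bundle among $S_1,\dots,S_n$, and let $A_i$ be the union of $F_i$ and the bundle picked by~$i$.
By \eqref{eq:quiet} and \eqref{eq:separated}, no agent envies a later agent, so the envy graph is acyclic.
By \eqref{eq:tiny} and \eqref{eq:quiet}, the envy of agent $i$ is at most $(|\cP|+c)\,\tau_i/(nK+c)\le\tau_i$.
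Ordinary blocks avoid $M^*$, so Lemma~\ref{lem:completion} allocates the goods of the exceptional blocks to give an EF1 allocation.

\medskip
A good can change owners only if its stage-$n$ block is created or destroyed, is not quiet before or after the update, or changes rotation.
Over $T$ updates, this happens to $O(T)$ blocks, each of which contains at most $n^n$ goods.
The total recourse is therefore $O(T)$.
\end{proof}

Together with the lower bound of \citet{He19}, Theorem~\ref{thm:constant} shows that the optimal total recourse is $\Theta(T)$ for every fixed $n\ge2$.
It remains open whether $f(n)$ can be made polynomial, and whether a bound independent of the number of goods can hold for every individual update.

\section{Beyond Additive Utilities}
\label{sec:submodular}

In this section, we show that our results do not extend to monotone submodular utilities, even though EF1 allocations still exist for them \citep{Lipton04}.
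Here, the utilities of all bundles of present goods are known to the algorithm.
Recomputing the allocation after each of $T$ arrivals has total recourse $O(T^2)$, and this turns out to be optimal.

\begin{proposition}
\label{prop:submodular}
For two agents with monotone submodular utilities, every deterministic algorithm that maintains EF1 has total recourse $\Omega(T^2)$ on some sequence of $T$ arrivals.
\end{proposition}

\begin{proof}
Assume without loss of generality that $T$ is odd.
We use utilities of the form
\[
u_i(S)=4T\,|S|\,(2T-|S|)+\varepsilon_i(S),\qquad\text{where }|\varepsilon_i(S)|\le T/2\text{ and }\varepsilon_i(\emptyset)=0.
\]
The increments of the first term are at least $4T$ and decrease by $8T$ with each additional good.
Hence these utilities are monotone and submodular, and a larger bundle is always strictly preferred to a smaller one.

First, a single good $g_0$ arrives, with $\varepsilon_i(\{g_0\})=0$.
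The other goods arrive in batches of two.
Before batch $b\ge1$, there are $t=2b-1$ \emph{old} goods; let $(A_1,A_2)$ be their current allocation.
For a bundle $S$ whose latest good is in batch~$b$, set $\varepsilon_i(S)=-b$ if the set of old goods in $S$ differs from $A_i$ in fewer than $t/2$ goods, and $\varepsilon_i(S)=b$ otherwise.
Bundles of old goods satisfy $|\varepsilon_i(S)|<b$.

Let $(B_1,B_2)$ be the allocation after batch~$b$, and suppose that fewer than $t/2-1$ old goods have changed owners.
Since the number of goods is odd, we have $|B_i|<|B_j|$ for some $\{i,j\}=\{1,2\}$.
Take any $g\in B_j$.
If $B_i$ contains a new good, then $\varepsilon_i(B_i)=-b$, and if $B_j\setminus\{g\}$ contains a new good, then $\varepsilon_i(B_j\setminus\{g\})=b$.
At least one of these cases occurs, so $\varepsilon_i(B_i)<\varepsilon_i(B_j\setminus\{g\})$.
As $|B_i|\le|B_j\setminus\{g\}|$, it follows that $u_i(B_i)<u_i(B_j\setminus\{g\})$, contradicting EF1.
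Thus batch $b$ has recourse at least $b-3/2$, and summing over $b\le(T-1)/2$ gives $\Omega(T^2)$.
\end{proof}

\end{document}
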